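\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\CA{\mathcal{A}}
\def\CH{\mathcal{H}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\CS{\mathcal{S}}
\def\bs{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Benedicks' theorem for nilpotent groups]
{Benedicks' theorem for maximal unipotent groups and free two-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

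\begin{abstract}
We show that a nonzero integrable function on a unitriangular group cannot have
support of finite Haar measure and Fourier transform supported on a set of finite
Plancherel measure. No condition on the rank of the Fourier transform is imposed.
The same holds for the maximal unipotent subgroups of all quasi-split real
semisimple Lie groups and for all free two-step nilpotent Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group, with Haar measure $|\cdot|$,
unitary dual $\widehat G$ and Plancherel measure $\mu$. To a function
$f\in L^1(G)$ we attach the two sets
$$A_f=\{x\in G: f(x)\neq 0\},\qquad B_f=\{\pi\in\widehat G:\pi(f)\neq 0\}.$$
One says that $G$ satisfies the \emph{qualitative uncertainty principle} if
\begin{equation}\tag{QUP}
|A_f|<\infty\ \text{ and }\ \mu(B_f)<\infty\quad\Longrightarrow\quad f=0 .
\end{equation}
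The problem of deciding which groups have this property goes back to Price and
Sitaram \cite{PS} and to Echterhoff, Kaniuth and Kumar \cite{EKK}; see also the
survey \cite{FS}. The conclusion $f=0$ is known in the following situations:
\begin{itemize}
\item $G=\R^n$, by Benedicks \cite{Be} and Amrein and Berthier \cite{AB}.
\item $G$ is a Heisenberg group or one of some further special groups
\cite{PS}, \cite{EKK}.
\item $G$ is arbitrary, but $f$ is bounded and has compact support \cite{LR}.
\item $G$ is arbitrary, but $\mu(B_f)<\infty$ is replaced by the stronger condition
$\int\rank\pi(f)\,d\mu(\pi)<\infty$ \cite{AL}. Related results are in \cite{Ho},
and finite rank theorems for the Heisenberg group are in \cite{NR}, \cite{Ve}.
\end{itemize}

There are two obstacles to going further. The argument of Amrein and Berthier
rests on a Hilbert--Schmidt bound, and without a rank condition this bound is
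infinite. On the Heisenberg group one can instead restrict $f$ to the cosets of the
centre and use the theorem for $\R$. But already for the unitriangular $4\times4$
matrices, a set of finite Plancherel measure can contain representations with every
nontrivial central character.

In this paper we prove (QUP), as stated, for the real and complex unitriangular
groups of every size and, more generally, for the maximal unipotent subgroup of every
quasi-split real semisimple Lie group. These are instances of a general theorem,
which applies to every $G$ that has a lattice and a torus of automorphisms with a
dense orbit in the space of complex coadjoint orbits. We also prove (QUP) for the free
two-step nilpotent group on any number of generators. The precise statement is
Theorem \ref{main}. We know of no earlier proof for any of these families beyond
their first few members.

The model for the proof is Benedicks' periodization argument, a version of which was
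used for the Weyl transform by Vemuri \cite{Ve}. We average $f$ over a lattice
$\Gamma<G$ and expand the result on the nilmanifold $\Gamma\bs G$. A character of
$\Gamma$, chosen by a congruence, removes all degenerate representations from the
spectrum. An automorphism of $G$, chosen by a count of integral orbits, then leaves only
finitely many points of the spectrum in $B_f$. The first step works on every group
with a lattice, while the second needs many automorphisms. We do not settle the
problem for all nilpotent groups.

\section{Nilpotent Lie groups and their Fourier transform}

\subsection{Coadjoint orbits and the Plancherel measure}
We refer to \cite{CG} for the facts in this subsection. Let $\g$ be the Lie algebra of
$G$ and $n=\dim\g\geq1$. The exponential map carries a Lebesgue measure $dX$ on $\g$
to the Haar measure, and $d\ell$ denotes the dual measure on $\g^*$. We write
$\pi(f)=\int_G f(x)\pi(x)\,dx$.

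Kirillov's correspondence $\ell\mapsto\pi_\ell$ identifies $\widehat G$, as a standard
Borel space, with the set of coadjoint orbits. The orbit $\CO_\pi$ of $\pi$ is closed.
It carries a measure $\beta_\pi$, equal to its Liouville measure up to a factor that
depends only on its dimension, such that
\begin{equation}\label{char}
\tr\pi(\varphi)=\int_{\CO_\pi}\varphi^\flat\,d\beta_\pi,\qquad
\varphi^\flat(\ell)=\int_\g\varphi(\exp X)e^{2\pi i\ell(X)}\,dX
\end{equation}
for all $\varphi$ in the Schwartz space $\CS(G)$. The Plancherel measure is
characterized by the disintegration
\begin{equation}\label{planch}
d\ell=\int_{\widehat G}\beta_\pi\,d\mu(\pi).
\end{equation}
For $f\in L^1(G)$ the set $B_f$ is Borel.

We identify $\Aut(G)$ with $\Aut(\g)$. This group acts on $\g^*$ and on $\widehat G$ by
$\alpha\cdot\ell=\ell\circ\alpha^{-1}$ and $\alpha\cdot\pi=\pi\circ\alpha^{-1}$.
We have $\alpha\cdot\pi_\ell=\pi_{\alpha\cdot\ell}$ and
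\begin{equation}\label{aut}
\pi(f\circ\alpha)=|\det\alpha|^{-1}(\alpha\cdot\pi)(f).
\end{equation}

\subsection{Rational and toral groups}
We call $G$ \emph{rational} if $\g$ comes with a $\Q$-form $\g_\Q$. By Malcev's
theorem such a form exists exactly when $G$ has a lattice. We call $G$ \emph{toral} if it
is rational and there is an algebraic torus $T\subset\Aut(\g_\C)$ such that the group
$T\cdot\Ad(G_\C)$ has a Zariski dense orbit in $\g_\C^*$.

\medskip
{\bf Examples:} (a) Let $G$ be the nilpotent factor in an Iwasawa decomposition of a
quasi-split real semisimple Lie group, for instance a split or a complex one. Then
$\g_\C$ is the nilradical of a Borel subalgebra. By a theorem of Joseph and Kostant
\cite{J}, \cite{K}, the Borel subgroup has a dense orbit in $\g_\C^*$. Moreover $\g$ is
the fixed space of the product of a diagram automorphism of order at most two and
complex conjugation with respect to a Chevalley basis. The fixed vectors in the
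$\Q(i)$-span of that basis give a $\Q$-form. Hence $G$ is toral.

(b) The groups of upper unitriangular matrices over $\R$ or $\C$ are special cases of (a).

(c) The free two-step nilpotent group $F_m$, $m\geq2$, has the Lie algebra
$\R^m\oplus\Lambda^2\R^m$ with $[x,x']=x\wedge x'$. It is rational. For $m\geq3$ it is not
toral, because its coadjoint orbits have codimension larger than $m$, the dimension of a
maximal torus of automorphisms.

\section{Averaging over lattices and the spectrum of $\Gamma\bs G$}

In this section $G$ is any rational group, and $\Delta$ is any nonzero homogeneous
polynomial on $\g^*$ with rational coefficients. We construct nilmanifolds whose
twisted spectra come from points where $\Delta$ does not vanish.

Multiplying a lattice in $\g_\Q$ by a suitable integer, we obtain a lattice $\Lambda$
such that each homogeneous term of the Campbell--Hausdorff formula maps
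$\Lambda\times\Lambda$ into $\Lambda$. Then for every positive integer $q$
\begin{equation}\label{bch}
\log(\exp X\exp Y)-X-Y\in q^2\Lambda\qquad(X,Y\in q\Lambda).
\end{equation}
Thus $\Gamma_q=\exp(q\Lambda)$ is a discrete subgroup of $G$. It is cocompact because its
logarithm spans $\g$.

Let $\Lambda^*\subset\g^*$ be the dual lattice. We scale $\Delta$ so that it has integer
coefficients with respect to a basis of $\Lambda^*$, and we fix $\ell_0\in\Lambda^*$ with
$\Delta(\ell_0)\neq0$. From now on $q>|\Delta(\ell_0)|$. By \eqref{bch},
$$\chi_q(\exp X)=e^{2\pi i\ell_0(X)/q^2}\qquad(X\in q\Lambda)$$
is a character of $\Gamma_q$. Put
$$L_q=q^{-2}(\ell_0+q\Lambda^*),\qquad \Sigma_q=\{\pi_\ell:\ell\in L_q\}.$$
On $\ell_0+q\Lambda^*$ we have $\Delta\equiv\Delta(\ell_0)\not\equiv0\pmod q$. By
homogeneity,
\begin{equation}\label{avoid}
\Delta(\ell)\neq0\qquad\text{for all }\ell\in L_q .
\end{equation}

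Let $\CH_q$ be the space of functions $u$ on $G$ that satisfy
$u(\gamma x)=\chi_q(\gamma)u(x)$ for $\gamma\in\Gamma_q$ and are square integrable on
$\Gamma_q\bs G$. The representation $R$ of $G$ on $\CH_q$ by right translations is a direct
sum of irreducible representations with finite multiplicities $m(\pi)$ \cite{GGPS}.
The next statement belongs to the classical theory of nilmanifolds, see \cite{M} and
\cite{CG2}. We include the short proof.

\begin{prop}\label{spec}
If $m(\pi)>0$, then $\pi\in\Sigma_q$.
\end{prop}

\begin{proof}
For $\varphi\in\CS(G)$ the operator $R(\varphi)$ has the smooth kernel
$\sum_\gamma\chi_q(\gamma)\varphi(x^{-1}\gamma y)$, so it is of trace class. Let $D$ be a
relatively compact fundamental domain for $\Gamma_q$. Integrating over the diagonal and
applying Poisson summation on the lattice $q\Lambda\subset\g$, we get
\begin{align*}
\tr R(\varphi)&=\int_D\sum_{X\in q\Lambda}e^{2\pi i\ell_0(X)/q^2}
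\varphi\big(\exp(\Ad(x^{-1})X)\big)\,dx\\
&=c\int_D\sum_{\ell\in L_q}\varphi^\flat(\ell\circ\Ad x)\,dx
\end{align*}
with $c>0$. On the other hand $\tr R(\varphi)=\sum_\pi m(\pi)\tr\pi(\varphi)$. Let
$\varphi^\flat$ run through the nonnegative functions in $C_c^\infty(\g^*)$. Then
\eqref{char} gives the equality of Radon measures
$$\sum_\pi m(\pi)\beta_\pi=c\int_D\sum_{\ell\in L_q}\delta_{\ell\circ\Ad x}\,dx .$$
The right hand side is concentrated on the countably many orbits that meet $L_q$. So
$\CO_\pi$ is one of them whenever $m(\pi)>0$.
\end{proof}

This leads to an uncertainty principle that holds on every rational group.

\begin{thm}\label{finite}
Let $f\in L^1(G)$ with $|A_f|<\infty$. If $B_f\cap\Sigma_q$ is finite for all large $q$,
then $f=0$.
\end{thm}

\begin{proof}
Fix a nonzero central element $Z\in\Lambda$ and write $z(t)=\exp tZ$. Let $\g_0$ be a
linear complement of $\R Z$. The map $(Y,t)\mapsto\exp(Y)z(t)$ identifies $G$ with
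$\g_0\times\R$, and the Haar measure with a product of Lebesgue measures.
For large $q$ consider the average
$$F_q(x)=\sum_{\gamma\in\Gamma_q}\overline{\chi_q(\gamma)}\;\overline{f(\gamma x)} .$$
It satisfies $F_q(\gamma x)=\chi_q(\gamma)F_q(x)$ and is integrable on $\Gamma_q\bs G$.
We first show that for almost all $Y$ the function $t\mapsto F_q(\exp(Y)z(t))$ agrees
almost everywhere with a finite linear combination of exponentials.

For $\tau\in q^{-2}\ell_0(Z)+q^{-1}\Z$ put
$$Q_\tau u(x)=\frac1q\int_0^q u(xz(t))e^{-2\pi i\tau t}\,dt .$$
Since $z(q)$ is a central element of $\Gamma_q$, the integrand has period $q$. The
operator $Q_\tau$ is the orthogonal projection of $\CH_q$ onto the invariant subspace on
which $z(t)$ acts by $e^{2\pi i\tau t}$. It also acts on integrable functions and on
continuous functions with the same transformation law. By Proposition \ref{spec} and the
hypothesis, $R(f)Q_\tau=0$ for all but finitely many $\tau$.

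Take such a $\tau$ and a continuous $u\in\CH_q$. The function
$$R(f)Q_\tau u(x)=\int_G f(g)\,Q_\tau u(xg)\,dg$$
is continuous and vanishes almost everywhere, so it vanishes at $x=e$. Unfolding the
average, we obtain
$$\int_{\Gamma_q\bs G}Q_\tau F_q\cdot\overline u
=\int_{\Gamma_q\bs G}F_q\cdot\overline{Q_\tau u}
=\overline{\int_G f\cdot Q_\tau u}=0 .$$
Hence $Q_\tau F_q=0$. The numbers $Q_\tau F_q(\exp Y)$ are the Fourier coefficients of
$t\mapsto F_q(\exp(Y)z(t))$, and our assertion follows.

Now suppose that $f\neq0$. The slice $A_Y=\{t:f(\exp(Y)z(t))\neq0\}$ has finite measure
for almost all $Y$, and positive measure for a set of $Y$ of positive measure. So there
are a bounded set $K_0\subset\g_0$ of positive measure, a bounded interval $I$ and
$\delta>0$ such that
\begin{equation}\label{slices}
|I\cap A_Y|>\delta,\qquad |I\setminus A_Y|>\delta\qquad(Y\in K_0).
\end{equation}
Let $K=\exp(K_0)z(I)$, and let $E_q$ be the set of $x\in K$ such that $\gamma x\in A_f$ for
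some $\gamma\in\Gamma_q\setminus\{e\}$. For large $q$ the sets $\gamma K$ are pairwise
disjoint, and those with $\gamma\neq e$ miss any given compact set. As $|A_f|<\infty$,
$$|E_q|\leq\sum_{\gamma\neq e}|A_f\cap\gamma K|\longrightarrow0\qquad(q\to\infty).$$
Choose a large $q$ with $|E_q|<\delta|K_0|$. For a set of $Y\in K_0$ of positive measure,
the slice of $E_q$ over $Y$ has measure less than $\delta$. On $K\setminus E_q$ we have
$F_q=\overline f$. By \eqref{slices}, for these $Y$ the function
$t\mapsto F_q(\exp(Y)z(t))$ vanishes on a set of positive measure and is nonzero on
another. This is impossible for a finite linear combination of exponentials.
\end{proof}

\section{The uncertainty principle}

The sets $\Sigma_q$ are countable, so the condition $\mu(B_f)<\infty$ alone says nothing
about $B_f\cap\Sigma_q$. We therefore move them by automorphisms. For a polynomial
$\Delta$ as above and a lattice $M\subset\g_\Q^*$, let
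$$\Sigma(M)=\{\pi_\ell:\ell\in M,\ \Delta(\ell)\neq0\}.$$
This is a subset of $\widehat G$, so each representation is counted only once.

We say that a rational group $G$ \emph{satisfies} (C) if there are a nonzero homogeneous
rational polynomial $\Delta$ on $\g^*$ and a Borel probability measure $\sigma$ on
$\Aut(G)$ with the following property. For every lattice $M\subset\g_\Q^*$ there is a
constant $C_M$ such that
\begin{equation}\tag{C}
\sum_{\pi\in\Sigma(M)}\sigma\{\alpha:\alpha\cdot\pi\in B\}\leq C_M\,\mu(B)
\end{equation}
for all Borel sets $B\subset\widehat G$.

\begin{prop}\label{crit}
If $G$ satisfies {\rm(C)}, then it satisfies {\rm(QUP)}. If $G_1$ and $G_2$ satisfy
{\rm(C)}, then so does $G_1\times G_2$.
\end{prop}

\begin{proof}
Let $|A_f|<\infty$ and $\mu(B_f)<\infty$. By \eqref{avoid} we have
$\Sigma_q\subset\Sigma(q^{-2}\Lambda^*)$. So (C) and the Borel--Cantelli lemma show that,
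for $\sigma$-almost every $\alpha$, only finitely many $\pi\in\Sigma_q$ satisfy
$\alpha\cdot\pi\in B_f$. Choose one $\alpha$ for which this holds for all
$q>|\Delta(\ell_0)|$. By \eqref{aut}, Theorem \ref{finite} applies to $f\circ\alpha$, and
$f=0$.

For the second assertion take the product of the two polynomials and the product of the
two measures. Every lattice $M$ is contained in a product lattice $M_1\times M_2$. The left
hand side of (C), as a measure in $B$, is then dominated by the product of the
corresponding measures for $G_1$ and $G_2$. The Plancherel measure of $G_1\times G_2$ is
also the product measure.
\end{proof}

It remains to verify (C) for our groups. Below, $c$ and $C$ denote positive constants,
which may change from line to line.

\subsection{A mean value inequality}
The following lemma is an elementary upper bound in the spirit of Siegel's mean value
theorem \cite{S2}. Only a compact set of transformations is used.

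\begin{lem}\label{mean}
Let $\CA$ be a unital algebra of real $s\times s$ matrices that is spanned by rational
matrices. Let $U$ be a compact set of invertible elements of $\CA$, let $da$ be a Lebesgue
measure on $\CA$, and let $M\subset\Q^s$ be a lattice. Put
$M^\circ=\{v\in M:\CA v=\R^s\}$. There is a constant $C$ such that
$$\int_U\sum_{v\in M^\circ}b(av)\,da\leq C\int_{\R^s}b(\xi)\,d\xi$$
for all Borel functions $b\geq0$.
\end{lem}

\begin{proof}
Choose a basis of $\CA$ consisting of matrices that map $M$ into itself, and declare it
orthonormal. Let $V$ be the closed unit ball of $\CA$. For $v\in M^\circ$ the set $E_v=Vv$
is an ellipsoid in $\R^s$ with nonempty interior. Split $\CA$ into the kernel of the linear
surjection $a\mapsto av$ and its orthogonal complement. The Jacobian of the map on the
complement is $c|E_v|$, and the slices of $U$ parallel to the kernel have bounded volume.
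Hence
$$\int_U b(av)\,da\leq\frac{C}{|E_v|}\int_{Uv}b(\xi)\,d\xi .$$
It therefore suffices to bound, uniformly in $\xi\in\R^s$, the sum of $|E_v|^{-1}$ over all
$v\in M^\circ$ with $\xi\in Uv$.

Let $v_0$ be one such vector. Any other is of the form $v=av_0$ with $a\in U^{-1}U$, and
also $a^{-1}\in U^{-1}U$. Since $\CA$ is an algebra, $Va^{-1}\subset CV$. Thus
$E_{v_0}\subset CE_v$, which gives $|E_v|\geq c|E_{v_0}|$. Moreover $v\in CE_{v_0}$.

The images of the basis of $\CA$ span $\R^s$, so $E_{v_0}$ contains $s$ linearly
independent vectors of $M$. The parallelepiped that they span lies in $sE_{v_0}$ and
contains a fundamental domain of $M$. Comparing volumes, we see that the number of points of
$M$ in $CE_{v_0}$ is at most a constant times $|E_{v_0}|$. This proves the bound.
\end{proof}

\subsection{Toral groups}
For these groups the generic part of $\widehat G$ has polynomial coordinates in which the
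torus acts linearly. The first part of the next proof is the standard theory of relative
invariants of a prehomogeneous vector space \cite{SK}. What matters most for us is that
the Plancherel density is a polynomial in these coordinates.

\begin{lem}\label{coord}
Let $G$ be toral. There are a $G$-invariant polynomial map $y:\g^*\to\R^r$ and polynomials
$N,\Phi$ on $\R^r$, all with rational coefficients, and a unital algebra $\CA$ of real
$r\times r$ matrices spanned by rational matrices, with the following properties.
\begin{enumerate}
\item The polynomial $\Delta=N\circ y$ is nonzero and homogeneous. The coadjoint orbits in
$\Omega=\{\Delta\neq0\}$ are the fibres of $y|_\Omega$, and $y(\Omega)$ is open.
\item If $N(v)\neq0$, then $\CA v=\R^r$ and $\Phi(v)\neq0$.
\item There are a compact neighbourhood $U$ of $1$ in $\CA$, consisting of invertible
elements, and a continuous map $a\mapsto\alpha_a$ from $U$ to $\Aut(G)$, such that
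$\alpha_a\cdot\Omega=\Omega$ and $y(\alpha_a\cdot\ell)=a\,y(\ell)$. Moreover
$|\Phi(av)|\geq c|\Phi(v)|$ for $a\in U$ and $v\in\R^r$.
\item If the representations with orbits in $\Omega$ are identified with the points of
$y(\Omega)$, then $d\mu=c|\Phi(v)|\,dv$ on this set.
\end{enumerate}
\end{lem}

\begin{proof}
We may enlarge $T$ to a maximal torus of $\Aut(\g_\C)$. All maximal tori are conjugate, and
one of them is defined over $\Q$ \cite[11.3, 18.2]{Bo}. Since $\Ad(G_\C)$ is normal, we may
assume that $T$ is defined over $\Q$. Then $S=T\cdot\Ad(G_\C)$ is a connected solvable
$\Q$-group with a unique open orbit $\Omega_\C\subset\g_\C^*$. A homogeneous space of a
connected solvable group is an affine variety \cite{R}. Therefore the complement of
$\Omega_\C$ is a hypersurface. Let $P_1,\dots,P_r$ be irreducible polynomials that define
its components. The regular functions without zeros on $\Omega_\C$ are exactly the
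monomials $c\prod P_j^{k_j}$ with $c\in\C^\times$ and $k_j\in\Z$.

As $S$ is connected, $P_j(s\cdot\ell)=\psi_j(s)P_j(\ell)$ for characters $\psi_j$ of $S$.
These are trivial on the unipotent group $\Ad(G_\C)$. They are multiplicatively
independent, because an $S$-invariant monomial is constant. So $T$ acts transitively on
$(\C^\times)^r$, and the equivariant map $P=(P_1,\dots,P_r)$ is a submersion of $\Omega_\C$
onto $(\C^\times)^r$. The scalars commute with $S$ and hence preserve $\Omega_\C$, so each
$P_j$ is homogeneous.

Fix $\ell_1\in\Omega_\C$ with stabilizer $S_1$. The $G_\C$-orbits in $\Omega_\C$ are
parametrized by the torus $S/\Ad(G_\C)S_1$. A character $\psi$ of this torus gives a regular
function $s\cdot\ell_1\mapsto\psi(s)$ without zeros, that is, a monomial in the $P_j$.
Characters separate points, so the fibres of $P$ in $\Omega_\C$ are single $G_\C$-orbits.
The real points of a $G_\C$-orbit form at most one $G$-orbit, because the stabilizers are
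unipotent and have trivial Galois cohomology.

The set $\Omega_\C$ is stable under $\Aut(\C)$, so the lines $\C P_j$ are permuted by this
group. Their span therefore has a basis $y_1,\dots,y_r$ of polynomials with rational
coefficients. Likewise, a multiple of $\prod P_j$ equals $N\circ y$ for a rational
polynomial $N$, where $y=(y_1,\dots,y_r)$. This proves (1).

We have $y(t\cdot\ell)=\rho(t)y(\ell)$ for a representation $\rho$ of $T$ defined over $\Q$.
In the linear coordinates $P_j$ on $\C^r$ it is $\mathrm{diag}(\psi_1,\dots,\psi_r)$. Hence
the Lie algebra of $\rho(T)$ is the algebra of all matrices that are diagonal in these
coordinates. Let $\CA$ be its set of real points. Then $\CA v=\R^r$ when $N(v)\neq0$. A
local section of $\rho:T(\R)\to\CA^\times$ near the identity gives the map
$a\mapsto\alpha_a$.

Let $\Pi$ be the Lie--Poisson bivector on $\g^*$ and $2d=n-r$. Contracting a rational
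constant volume form with $\Pi^d$ gives an $r$-form $\omega$ whose coefficients are rational
polynomials. On $\Omega_\C$ the fibres of $y$ are the symplectic leaves of $\Pi$, so
$$\omega=\phi\,dy_1\wedge\dots\wedge dy_r$$
with a regular function $\phi$ that has no zeros. Thus $\phi=c\prod P_j^{k_j}$.

We claim that all $k_j\geq0$. At a general point $\ell$ of $\{P_j=0\}$ we have $dP_j\neq0$
and $P_i\neq0$ for $i\neq j$. Choose $D_i$ in the Lie algebra of $T$ with
$d\psi_k(D_i)=\delta_{ik}$. Then $dP_k(D_i\cdot\ell)=\delta_{ik}P_k(\ell)$ for all $i,k$.
Evaluating a linear relation among $dP_1,\dots,dP_r$ on the vectors $D_i\cdot\ell$ with
$i\neq j$ shows that only $dP_j$ can occur in it. So the $dP_k$ are linearly independent at
$\ell$. As $\omega$ is polynomial, $\phi$ has no pole along $\{P_j=0\}$, and the claim
follows.

Hence $\phi=\Phi\circ y$ with a polynomial $\Phi$. It has rational coefficients because
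$\omega$ and $y$ do. Since $\Phi$ is a monomial in the coordinates $P_j$, the remaining
assertions in (2) and (3) hold. Finally, the Liouville form of a leaf takes a fixed
constant value on $\Pi^d$. So on $\Omega$ the measure $d\ell$ is a constant multiple of
$\int\beta_v\,|\Phi(v)|\,dv$, where $\beta_v$ is the measure on the orbit $y^{-1}(v)$.
Comparison with \eqref{planch} gives (4).
\end{proof}

\begin{prop}\label{toral}
Every toral group satisfies {\rm(C)}.
\end{prop}

\begin{proof}
Take $\Delta$ as in Lemma \ref{coord}, and let $\sigma$ be the image of the normalized
Lebesgue measure on $U$ under $a\mapsto\alpha_a$. Given $M$, the rational polynomial map $y$
sends $M$ into a lattice $M'\subset\Q^r$. It identifies $\Sigma(M)$ with a subset of
$\{v\in M':N(v)\neq0\}$. On this set $\Phi$ takes nonzero rational values with bounded
denominators. So there is $\varepsilon>0$ with $|\Phi(av)|\geq\varepsilon$ for all such $v$
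and all $a\in U$.

Let $B'\subset y(\Omega)$ correspond to the representations in $B$ with orbits in $\Omega$.
Apply Lemma \ref{mean} to the indicator function of $B'\cap\{|\Phi|\geq\varepsilon\}$. It
shows that the left hand side of (C) is at most
$$C\,\big|B'\cap\{|\Phi|\geq\varepsilon\}\big|\leq\frac C\varepsilon\int_{B'}|\Phi(v)|\,dv .$$
By Lemma \ref{coord}(4) this is at most a constant times $\mu(B)$.
\end{proof}

\subsection{Free two-step groups}
Let $G=F_m$. We write the elements of $\g^*$ as pairs $(\xi,\lambda)$, where $\xi\in\R^m$
and $\lambda$ is a skew symmetric $m\times m$ matrix. The orbit of $(\xi,\lambda)$ is
$(\xi+\lambda\R^m,\lambda)$. Its Liouville measure is the Euclidean measure on
$\xi+\lambda\R^m$ divided by the absolute value of the Pfaffian of $\lambda$ on
$\lambda\R^m$. Let $k=2\lfloor m/2\rfloor$, and let $\mathcal X$ be the open dense set of
skew matrices of rank $k$. From \eqref{planch} we get the following description of the
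representations with $\lambda\in\mathcal X$.

If $m$ is even, they are parametrized by $\lambda$, and $d\mu=c|\Pf\lambda|\,d\lambda$. In
this case we put $\Delta=\Pf\lambda$ and $w(\lambda)=|\Pf\lambda|$.

If $m$ is odd, let $p(\lambda)\in\R^m$ be the vector of signed principal Pfaffians of order
$m-1$. It spans $\ker\lambda$, and its length is the absolute value of the Pfaffian of
$\lambda$ on $\lambda\R^m$. The representations are parametrized by $\lambda$ and
$\kappa=p(\lambda)\cdot\xi$, and $d\mu=c\,d\lambda\,d\kappa$. In this case we let $\Delta$ be
the first component of $p(\lambda)$ and put $w(\lambda)=1$.

Among the automorphisms of $G$ are those that act on $\g^*$ by
$$(\xi,\lambda)\mapsto(h\xi,h\lambda h^t)\qquad\text{and}\qquad
(\xi,\lambda)\mapsto(\xi+\theta(\lambda),\lambda),$$
where $h\in\GL_m(\R)$ and $\theta$ is a linear map from skew matrices to $\R^m$. We fix a
compact neighbourhood $U$ of $1$ in $\GL_m(\R)$, with the Lebesgue measure $dh$.

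\begin{lem}\label{skew}
Let $M_0$ be a lattice of rational skew matrices. There is a constant $C$ such that, for
all Borel functions $b\geq0$ on $\mathcal X$,
$$\int_U\sum_{\lambda\in M_0\cap\mathcal X}b(h\lambda h^t)\,dh
\leq C\int_{\mathcal X}b(\lambda)w(\lambda)\,d\lambda .$$
\end{lem}

\begin{proof}
After a dilation we may assume that $M_0$ consists of integer matrices. Let $J$ be the
standard symplectic $k\times k$ matrix, with symplectic group $\Sp$, and let $\mathcal Y$ be
the set of real $m\times k$ matrices of rank $k$. The map $X\mapsto XJX^t$ makes
$\mathcal Y$ a principal $\Sp(\R)$-bundle over $\mathcal X$. Choose a Borel fundamental
domain $\CF$ for the right action of $\Sp(\Z)$ on $\mathcal Y$, and put
$b_1(X)=1_\CF(X)\,b(XJX^t)$.

By the Frobenius normal form, each $\lambda\in M_0\cap\mathcal X$ equals $XJX^t$ for an
integer matrix $X\in\mathcal Y$. Given $h$, we can multiply $X$ on the right by an element of
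$\Sp(\Z)$ so that $hX\in\CF$. Thus
$$\sum_{\lambda\in M_0\cap\mathcal X}b(h\lambda h^t)\leq
\sum_{X\in\mathcal Y\text{ integral}}b_1(hX).$$
We apply Lemma \ref{mean} to the algebra of all $m\times m$ matrices, acting from the left
on the $m\times k$ matrices. Every $X\in\mathcal Y$ generates this module. So the integral in
the statement is at most $C\int b_1\,dX=C\int b\,d\nu$, where $\nu$ is the image of
$1_\CF\,dX$ in $\mathcal X$.

The measure $dX$ is invariant under $\Sp(\R)$, and $\Sp(\Z)$ has finite covolume \cite{S1}.
Hence $\nu$ is locally finite and does not depend on the choice of $\CF$. Since $h\CF$ is
again a fundamental domain, $\nu(hEh^t)=|\det h|^k\nu(E)$ for Borel sets $E$. The measure
$w(\lambda)\,d\lambda$ transforms in the same way, because $\lambda\mapsto h\lambda h^t$ has
Jacobian $|\det h|^{m-1}$ and $\Pf(h\lambda h^t)=\det h\,\Pf\lambda$ for even $m$. As
$\GL_m(\R)$ acts transitively on $\mathcal X$, the two measures are proportional.
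\end{proof}

\begin{prop}\label{free}
The group $F_m$ satisfies {\rm(C)} for every $m\geq2$.
\end{prop}

\begin{proof}
Given $M$, let $M_0$ be its projection to the skew matrices. If $m$ is even, let $\sigma$ be
the distribution of the automorphism given by a uniformly distributed $h\in U$. Then (C) is
Lemma \ref{skew} with $b=1_B$.

Let $m$ be odd. We first apply the automorphism given by $h$, and then the one given by an
independent standard Gaussian $\theta$. Let $\sigma$ be the distribution of the product. Since
$p(h\lambda h^t)=\det h\,(h^t)^{-1}p(\lambda)$, the product acts on the parameters by
$$(\lambda,\kappa)\mapsto\big(\lambda',\ \kappa\det h+p(\lambda')\cdot\theta(\lambda')\big),
\qquad\lambda'=h\lambda h^t .$$
On $\Sigma(M)$ we have $\lambda\in M_0\cap\mathcal X$ and $\kappa\in\eta\Z$, for some
$\eta>0$ depending only on $M$.

Fix $h$ and $\lambda$. The variable $p(\lambda')\cdot\theta(\lambda')$ is a centred Gaussian
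with standard deviation $|p(\lambda')|\,|\lambda'|$. This is bounded below, because $\lambda$
and $p(\lambda)$ are nonzero points of fixed lattices and $U$ is compact. The sum of the
translates of its density by $\eta\det h\cdot\Z$ is therefore bounded by a constant $C$.
Consequently, the sum over $\kappa$ of the probabilities that the image of $(\lambda,\kappa)$
lies in $B$ is at most $Cb(\lambda')$, where
$$b(\lambda')=|\{\kappa':(\lambda',\kappa')\in B\}| .$$
Now sum over $\lambda$, integrate over $h$ and apply Lemma \ref{skew}. The resulting bound is
$C\int b\,d\lambda$, which is a constant multiple of $\mu(B)$.
\end{proof}

\subsection{The main theorem}
Propositions \ref{crit}, \ref{toral} and \ref{free} together give our result.

\begin{thm}\label{main}
Let $G$ be a toral group, a free two-step nilpotent group, or a finite direct product of such
groups. If $f\in L^1(G)$ satisfies $|A_f|<\infty$ and $\mu(B_f)<\infty$, then $f=0$.
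\end{thm}

By Examples (a) and (b) we obtain in particular:

\begin{cor}
The qualitative uncertainty principle holds for the nilpotent Iwasawa factor of every
quasi-split real semisimple Lie group. In particular it holds for the real and the complex
unitriangular groups of every size.
\end{cor}

\begin{rem}
The theorem also holds for $f\in L^p(G)$ with $1\leq p\leq\infty$, since such a function is
integrable when $|A_f|<\infty$.
\end{rem}

\begin{rem}
For toral groups the proof uses less than $\mu(B_f)<\infty$. In Proposition \ref{toral} one may
replace the condition $|\Phi|\geq\varepsilon$ by $|N|\geq\varepsilon$. So it is enough that,
for every $\varepsilon>0$, the part of $B_f$ where $|N|\geq\varepsilon$ has finite Lebesgue
measure in the coordinates $y$. For the real unitriangular $n\times n$ matrices, $\g^*$ is the
space of strictly lower triangular matrices, the coordinates are the lower left
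$j\times j$ minors with $1\leq j\leq n/2$, and $N$ is their product.
\end{rem}

\begin{rem}
Theorem \ref{finite} is valid for every group with a lattice. Condition (C), however, can only
hold if the automorphisms sweep out a set of positive Plancherel measure from a single
representation. The method therefore says nothing about groups with few automorphisms, or about
groups without a lattice, and the general case of (QUP) remains open.
\end{rem}

\end{document}
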